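\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\FFF}{\mathbb F_2^+}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}_2(\RR)}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quasi-crystal ground states on the hyperbolic disk}
\author{Claude}
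\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that short range forces can produce a quasi-crystal in the hyperbolic disk. On every closed orientable surface group of genus at least two we define a finite range potential with a unique invariant ground state. This ground state is aperiodic and mixing, and its support is minimal. On trees, every finite range potential has a periodic ground state.

We also give matching rules that allow a repetitive tiling with an invariant measure on its orbit closure, but no periodic tiling.

We use the construction to get a packing problem in the disk whose optimal measure is unique, aperiodic and has minimal support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main motivations}
This paper asks whether aperiodic order in negative curvature can have a local cause. Our first main result (Theorem \ref{thA}) says that it can: a three-body interaction between neighboring sites of a regular tiling of the hyperbolic disk has a quasi-crystal as its only invariant ground state.

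\bigskip
The first motivation is the work of Baraviera and Leplaideur \cite{BL,BL2}. On the line, quasi-crystals are ground states of long range potentials \cite{BrL}. To go beyond dimension one, these authors construct a minimal aperiodic set of colored binary trees and use it to color a tiling of the disk. They stress the main obstacle: without amenability, a minimal set may have no invariant measure, and then it cannot carry a ground state. On $\ZZ^2$ this obstacle is absent, and aperiodic tiles give finite range potentials without periodic ground states \cite{Radin}. On trees there are no such potentials (Theorem \ref{th-trees}). The disk is non-amenable like a tree and two-dimensional like $\ZZ^2$, so either behavior was conceivable.

\bigskip
The second motivation comes from hyperbolic tilings. The Penrose tilings have three features: they are repetitive, they carry an invariant measure, and local rules force their aperiodicity. In the disk these features have been obtained separately.
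\begin{itemize}
\item The aperiodic tilings of \cite{GS,CGS} are layered around a point at infinity, which rules out invariant measures.
\item Cut-and-project sets give uniquely ergodic hulls \cite{BHP}, but they come with no local rules.
\item The closest earlier work is by Bowen, Holton, Radin and Sadun \cite{BHRS}. They construct a tile with invariant measures and no periodic tiling, by tiling each horoball of a horoball packing. There are uncountably many ergodic measures. None has minimal support, because the tilings seen deep inside the horoballs form a closed invariant null set.
\end{itemize}
To our knowledge, Theorems \ref{thA} and \ref{thB} give the first examples with all three features.

\bigskip
The third motivation is the link between invariant measures and periodic points. L.~Bowen \cite{Bowen} proved that a subshift of finite type over a free group has a periodic point as soon as it has an invariant measure. He noted that this fails for surface groups, and proposed to restore it by an additional hypothesis, with the surface subgroup conjecture as the intended application. Theorem \ref{thB} shows that it is not enough to assume that the measure has minimal support and is essentially free.

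\subsection{Settings and results}

\subsubsection{Colored tilings}
Fix $g\ge2$ and set
$$\G=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle .$$
The Cayley complex of $\G$ is the tiling of the disk by copies of the regular $4g$-gon $P$ with angles $2\pi/4g$. Its vertices are the elements of $\G$, and we call them \emph{sites}. Given a finite set of colors $\CA$, a \emph{configuration} is an element of $\CA^\G$. The group acts by $(\ga x)_p=x_{\ga^{-1}p}$. A configuration is \emph{periodic} if its orbit is finite. A \emph{subshift of finite type} is the set of configurations that avoid all translates of finitely many finite patterns. It can be read as a finite set of marked copies of $P$ with matching rules. All measures are Borel probabilities.

\subsubsection{Ground states and quasi-crystals}
A \emph{finite range potential} is a function $\phi:\CA^\G\to\RR$ that depends on finitely many coordinates. A \emph{ground state} is an invariant measure $\nu$ that minimizes $\int\phi\,d\nu$.

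\begin{definition}\label{def-qc}
An invariant measure $\mu$ on $\CA^\G$ is a \emph{quasi-crystal} if
\begin{enumerate}
\item its support is infinite, minimal and uniquely ergodic;
\item it is essentially free: almost every configuration has trivial stabilizer;
\item the Shannon entropy of its restriction to the ball $B_n\subset\G$ is $o(|B_n|)$.
\end{enumerate}
\end{definition}

\subsubsection{Results}

\begin{maintheorem}\label{thA}
For every $g\ge2$ there are a finite set $\CA$ and a finite range potential on $\CA^\G$ with a unique ground state $\mu$. The measure $\mu$ is a quasi-crystal, and it is mixing.
\end{maintheorem}

The same measure is enforced by matching rules, once the tiles are decorated.

\begin{maintheorem}\label{thB}
With the same $\mu$, there are a finite set $\mathcal B$ and a subshift of finite type $X\subset(\CA\times\mathcal B)^\G$ such that
\begin{enumerate}
\item $X$ contains a minimal subshift that carries an invariant measure;
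\item every invariant measure on $X$ projects to $\mu$.
\end{enumerate}
In particular, $X$ has no periodic point and all its invariant measures are essentially free.
\end{maintheorem}

The next result uses the setting of \cite{BR,BHRS}. A \emph{body} is a compact connected set with dense interior and boundary of area zero. We consider packings by copies of finitely many bodies, and measures on packings that are invariant under the group $G$ of orientation preserving isometries. The \emph{density} of such a measure is the probability that the origin is covered.

\begin{theorem}\label{th-pack}
There is a finite collection of bodies in the hyperbolic disk for which exactly one invariant measure has maximal density. Its support is minimal, and almost every packing has trivial symmetry group.
\end{theorem}

For comparison we record what happens on the colored trees of \cite{BL}, where the free monoid $\FFF$ acts. This is only an adaptation of the argument of \cite[\S2]{Bowen}.

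\begin{theorem}\label{th-trees}
Every finite range potential on $\CA^{\FFF}$ has a ground state with finite support.
\end{theorem}

\subsection{The method and its limits}
The colors describe an approximate orbit of an affine action of $\G$ on an $8$-dimensional torus. Such an approximate orbit lifts to a triangulated surface in $\RR^8$, and the energy is the signed symplectic area of that surface. We prove that the mean area is nonnegative and vanishes only for true orbits.

For periodic surfaces, this positivity is the classical definiteness of the cup product on $H^1(\G,\RR^2)$ \cite[Ch.~8]{Shimura}, a linear relative of Toledo's rigidity theorem \cite{Toledo}. We need a pointwise version that tolerates defects. We get it from Thurston's device of spinning a triangulation around a closed geodesic \cite{Thurston}. Lifting tilings to surfaces in a larger space is a standard idea for Euclidean quasi-crystals \cite{Levitov}, and bounded flows were used as matching rules in \cite{BW}.

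Our uniqueness statements concern invariant measures at zero temperature. We do not prove a freezing phase transition. We also do not claim that $X$ itself is uniquely ergodic, or that every one of its points has trivial stabilizer.

\subsection{Plan of the paper}
Section \ref{sec-gen} fixes a triangulation and an integral representation of $\G$.

\medskip\noindent
Section \ref{sec-area} proves the area inequality, which is the heart of the paper.

\medskip\noindent
Section \ref{sec-torus} defines the action on the torus and shows that it is minimal and uniquely ergodic.

\medskip\noindent
Sections \ref{sec-A} and \ref{sec-B} prove Theorems \ref{thA} and \ref{thB}. Section \ref{sec-more} proves Theorems \ref{th-pack} and \ref{th-trees}.

\section{Some general facts on surface groups}\label{sec-gen}

\subsection{The triangulation}
Let $w_0=1,w_1,\dots,w_{4g-1}$ be the successive prefixes of the relator. They are the corners of $P$. We cut $P$ into the oriented triangles
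$$\Delta_j=(1,w_j,w_{j+1}),\qquad 1\le j\le 4g-2 .$$
Their translates triangulate the disk, and the words \emph{edge} and \emph{triangle} refer to this triangulation. Set $a=a_1$. The edges $\{p,pa\}$ are called \emph{$a$-edges}. Each of $\Delta_1,\Delta_2$ has exactly one $a$-edge, and the other $\Delta_j$ have none.

A \emph{flow} is a real function on directed edges with $\psi(q,p)=-\psi(p,q)$. For a triangle $\Delta=(p,q,r)$ we set
$$\delta\psi(\Delta)=\psi(p,q)+\psi(q,r)+\psi(r,p).$$
Each orbit of edges occurs twice among the sides of the $\Delta_j$, with opposite directions. Hence a uniformly bounded random flow with invariant law satisfies
\begin{equation}\label{eq-stokes}
\EE\sum_j\delta\psi(\Delta_j)=0 .
\end{equation}

\subsection{An integral representation}
Let $D$ be the quaternion division algebra over $\QQ$ ramified exactly at $2$ and $13$, and let $\CO$ be a maximal order. Then $E:=D\otimes\RR\simeq M_2(\RR)$, and $\CO$ is a lattice in $E$. The units of norm one in $\CO$, modulo $\pm1$, form a cocompact Fuchsian group of coarea $\frac\pi3(2-1)(13-1)=4\pi$. This group is torsion free, because $13$ splits in $\QQ(i)$ and in $\QQ(\sqrt{-3})$. We refer to \cite{Voight} for these facts.

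It is therefore a surface group of genus $2$. It lifts to $\SL$ \cite{Culler}, and it contains a copy of $\G$ of index $g-1$. From now on we regard $\G$ as a cocompact lattice of $\SL$ contained in $\CO$. All its nontrivial elements are hyperbolic. It acts on $E$ by left multiplication, that is, column by column, and it preserves $\CO$.

Choose $\xi\in\CO$ with trace zero and positive norm. After a conjugation we may assume that $\xi$ is a real multiple of $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $\om$ be a nonzero multiple of the determinant form on $\RR^2$. We extend it to matrices with two rows by summing over the columns. It is $\G$-invariant. On $E$ it is proportional to $\tr(v^TJw)=\tr(J\bar vw)$, hence to $\tr(\xi\bar vw)$, where $\bar v$ is the quaternion conjugate. We can thus scale $\om$ so that
\begin{equation}\label{eq-integral}
\om(\CO,\CO)\subset\ZZ .
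\end{equation}
The sign of $\om$ is fixed in the next lemma.

\subsection{A direction at each site}
Let $\ell,\ell^-\in\RR^2$ be eigenvectors of $a$ for the eigenvalues $\lambda,\lambda^{-1}$, with $|\lambda|>1$. Set $\ell_p=p\ell$.

\begin{lemma}\label{lem-sign}
If $\{p,q\}$ is an edge but not an $a$-edge, then $\ell_p$ and $\ell_q$ are linearly independent. After changing the sign of $\om$ if necessary, every oriented triangle $(p,q,r)$ with no $a$-edge satisfies
$$\om(\ell_p,\ell_q)\,\om(\ell_q,\ell_r)\,\om(\ell_r,\ell_p)>0 .$$
\end{lemma}

\begin{proof}
The stabilizer of the line $\RR\ell$ in $\G$ is cyclic. It equals $\langle a\rangle$, since $a$ is primitive in homology. For an edge that is not an $a$-edge, $p^{-1}q$ is, up to inversion, a generator other than $a$ or some $w_j$ with $2\le j\le4g-2$. Such an element is nontrivial, and its homology class is not a nonzero multiple of that of $a$. So it is not in $\langle a\rangle$, which proves the first claim.

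Let $\G\subset\SL$ act on the upper half-plane and on its boundary $\RR P^1$. For a point $z$ of either, let $s(z)$ be the sum over $j$ of the signed hyperbolic areas of the geodesic triangles $(z,w_jz,w_{j+1}z)$. If $z$ is replaced by $z'$, the areas change by $\delta\psi$, where $\psi(p,q)$ is the signed area of the quadrilateral $(pz',qz',qz,pz)$. This flow is invariant, so $s$ is constant by \eqref{eq-stokes}.

For interior $z$, the geodesic triangles define a homotopy equivalence between two closed surfaces. It has degree $\pm1$, so $s=\pm(4g-4)\pi$. For $z=\RR\ell$, the triangles $\Delta_1,\Delta_2$ contribute $0$. The other $4g-4$ become ideal triangles and contribute $\pm\pi$ each. These signs must all agree. Finally, the sign of the product in the statement is, up to a global sign, the cyclic order of the three lines in $\RR P^1$.
\end{proof}

\section{Fields, areas and rigidity}\label{sec-area}

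\subsection{Fields and their areas}
A \emph{field} is a map $\al$ from directed edges to $\RR^2$ with $\al(q,p)=-\al(p,q)$. For $f:\G\to\RR^2$ we set $df(p,q)=f(q)-f(p)$. Sizes are measured in the frame of each site:
$$\|\al\|=\sup_{(p,q)}|p^{-1}\al(p,q)|,\qquad\|f\|=\sup_p|p^{-1}f(p)| .$$
For fields and vector valued functions, \emph{bounded} always refers to these norms. The norms are preserved by the actions $(\ga\al)(p,q)=\ga\al(\ga^{-1}p,\ga^{-1}q)$ and $(\ga f)(p)=\ga f(\ga^{-1}p)$. Since $a$ is hyperbolic,
\begin{equation}\label{eq-const}
\text{a function that is constant and bounded on a coset }p\langle a\rangle\text{ vanishes there.}
\end{equation}

We say that $\al$ is \emph{trivial} if $\al=df$ for a bounded $f$. It is \emph{closed on} $\Delta=(p,q,r)$ if $\al(p,q)+\al(q,r)+\al(r,p)=0$. In that case we set
$$\Ar_\al(\Delta)=\om\big(\al(p,q),\al(q,r)\big).$$
Call $\sum_i\om(v_i,v_{i+1})$ the \emph{area} of a closed polygon $(v_1,\dots,v_n)$ in $\RR^2$. If $\al=df$ on $\Delta$, then $\Ar_\al(\Delta)$ is the area of $(f(p),f(q),f(r))$. Expanding this expression gives, for every $k:\G\to\RR^2$,
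\begin{equation}\label{eq-var}
\begin{gathered}
\Ar_{\al+dk}(\Delta)=\Ar_\al(\Delta)+\delta\theta(\Delta),\\
\theta(p,q)=\om\big(k(p)+k(q),\al(p,q)\big)+\om\big(k(p),k(q)\big).
\end{gathered}
\end{equation}
Because $\om$ is invariant, the flow $\theta$ is bounded in terms of $\|\al\|$ and $\|k\|$.

\subsection{The area inequality}
The idea is to attach to each site $p$ an affine line with direction $\ell_p$. The orientation of a triangle bounded by three lines depends only on their directions, and Lemma \ref{lem-sign} controls these directions.

\begin{proposition}\label{prop-area}
There are a constant $C$ and an equivariant measurable map $\al\mapsto\psi_\al$ from bounded fields to flows, with $|\psi_\al|\le C\|\al\|^2$, such that:
\begin{enumerate}
\item $\Ar_\al(\Delta)\ge\delta\psi_\al(\Delta)$ for every triangle $\Delta$ on which $\al$ is closed;
\item if $\al$ is closed and equality holds on every triangle, then $\al$ is trivial.
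\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$ \emph{Construction of the flow.}
Let $\Pi$ be the projection onto $\RR\ell^-$ along $\RR\ell$. Set $\Pi_p=p\Pi p^{-1}$, so that $\Pi_{pa}=\Pi_p$. Define
\begin{equation}\label{eq-k}
k(p)=\sum_{n\ge0}\Pi_p\,\al(pa^n,pa^{n+1}).
\end{equation}
In the frame of $p$, the $n$-th term is $\lambda^{-n}\Pi\,(pa^n)^{-1}\al(pa^n,pa^{n+1})$. Hence the series converges and $\|k\|=O(\|\al\|)$. We have $k(p)-k(pa)=\Pi_p\al(p,pa)$, so the field $\al'=\al+dk$ satisfies
\begin{equation}\label{eq-parallel}
\al'(p,pa)\in\RR\ell_p .
\end{equation}
On any other edge, Lemma \ref{lem-sign} gives a unique decomposition
$$\al'(p,q)=s(p,q)-s(q,p),\qquad s(p,q)\in\RR\ell_p,\quad s(q,p)\in\RR\ell_q .$$
There are finitely many orbits of edges, so $|p^{-1}s(p,q)|=O(\|\al\|)$. Set $\eta(p,q)=\om(s(q,p),s(p,q))$ on these edges and $\eta=0$ on $a$-edges. With $\theta$ as in \eqref{eq-var}, define
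$$\psi_\al=-\theta-\eta .$$
These formulas are equivariant and give the required bound. If $\al$ is closed on $\Delta$, then
$$\Ar_\al(\Delta)-\delta\psi_\al(\Delta)=\Ar_{\al'}(\Delta)+\delta\eta(\Delta).$$

$\bullet$ \emph{Proof of (1).}
Write $\al'=dh$ on $\Delta=(p,q,r)$. Consider the lines $\mathcal L_p=h_p+\RR\ell_p$, $\mathcal L_q$ and $\mathcal L_r$. By \eqref{eq-parallel}, the two ends of an $a$-edge have the same line. For any other edge $(p,q)$, the two lines meet at the single point
$$z_{pq}=h_p+s(p,q)=h_q+s(q,p),$$
and $\eta(p,q)$ is the area of $(h_p,z_{pq},h_q)$.

Assume that $\Delta$ has no $a$-edge. Then $\Ar_{\al'}(\Delta)+\delta\eta(\Delta)$ is the area of the hexagon $(h_p,z_{pq},h_q,z_{qr},h_r,z_{rp})$. Each of $h_p,h_q,h_r$ is collinear with its two neighbors and can be removed. What remains is the area $S$ of the triangle $(z_{pq},z_{qr},z_{rp})$. Its sides are vectors $t_p\ell_p$, $t_q\ell_q$, $t_r\ell_r$ with sum zero, and $S$ is the value of $\om$ on any two consecutive sides. Therefore
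$$S^3=(t_pt_qt_r)^2\,\om(\ell_p,\ell_q)\,\om(\ell_q,\ell_r)\,\om(\ell_r,\ell_p).$$
By Lemma \ref{lem-sign}, $S\ge0$, and $S=0$ only if the three lines are concurrent.

Assume now that $(p,q)$ is an $a$-edge. Then $z_{qr}=z_{rp}=:z$, and $\Ar_{\al'}(\Delta)+\delta\eta(\Delta)$ is the area of $(h_p,h_q,z,h_r,z)$. It is zero, because $h_p,h_q,z$ are collinear.

$\bullet$ \emph{Proof of (2).}
The disk is simply connected, so $\al'=dh$ for a function $h$ defined on all of $\G$. By the above, the lines of each triangle $\Delta$ have a unique common point $z(\Delta)$. For each vertex $p$ of $\Delta$, the vector $z(\Delta)-h_p$ is some $s(p,q)$. Thus
\begin{equation}\label{eq-near}
|p^{-1}(z(\Delta)-h_p)|=O(\|\al\|).
\end{equation}
Two triangles that share an edge other than an $a$-edge have the same point.

Consider the path $(pa^n)_{n\in\ZZ}$. Each site lies on exactly two $a$-edges. So we can go from the triangle on the left of one edge of the path to the triangle on the left of the next edge, by turning around their common site, without crossing an $a$-edge. All these triangles therefore have the same point $z^+$. Likewise, those on the right have the same point $z^-$. By \eqref{eq-near}, the constant $z^+-z^-$ is bounded on $p\langle a\rangle$. It vanishes by \eqref{eq-const}.

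Hence $z(\Delta)$ is a constant $z$. The function $f=h-z-k$ is bounded, and $df=\al$.
\end{proof}

Working column by column and adding the flows, we extend everything in this section to fields with values in $E$ or in $E^2$.

\subsection{The mean area}
Let $\al$ be a uniformly bounded random field, closed on every triangle, whose law is invariant. We set
$$Q(\al)=\EE\sum_j\Ar_\al(\Delta_j).$$
Combining \eqref{eq-stokes} with Proposition \ref{prop-area} and with \eqref{eq-var}, we get:

\begin{corollary}\label{cor-Q}
We have $Q(\al)\ge0$. If $Q(\al)=0$, then $\al$ is almost surely trivial. If $k$ is uniformly bounded and the law of $(\al,k)$ is invariant, then $Q(\al+dk)=Q(\al)$.
\end{corollary}

\section{A minimal and uniquely ergodic action on a torus}\label{sec-torus}

\subsection{Description of the action}
A cocycle is a map $c:\G\to\CO$ with $c(\ga\ga')=c(\ga)+\ga c(\ga')$. It is given by its values on the $2g$ generators, subject to one linear equation in $\CO$. So the cocycles form a group of rank at least $8g-4$. The real coboundaries $\ga\mapsto v-\ga v$, $v\in E$, form a space of dimension at most $4$. We fix a cocycle $c$ that is not a real coboundary.

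Set $\tau=\sqrt[3]2$, $V=E^2$, $L=\CO^2$ and $K=V/L$. We write $\ga v$ for the linear action on $V$ and on $K$. The \emph{affine action} is
$$\ga*v=\ga v+\big(\tau c(\ga),\tau^2c(\ga)\big).$$
It preserves the Haar measure $m$ of $K$. A subtorus is a closed connected subgroup, and we call it invariant if the linear action preserves it.

\begin{lemma}\label{lem-nofinite}
If $S\ne K$ is an invariant subtorus, possibly $\{0\}$, then the affine action on $K/S$ has no finite orbit.
\end{lemma}

\begin{proof}
The rational span of $\G$ is a noncommutative subalgebra of the division algebra $D$, so it is $D$. Hence $S$ corresponds to a proper left $D$-submodule of $D^2$. This submodule is killed by a map $(v_1,v_2)\mapsto v_1d_1+v_2d_2$, with $d_1,d_2\in\CO$ not both zero. Pushing a finite orbit forward by this map, we get $v\in E$ and a subgroup $\G'$ of finite index such that
$$\ga v-v+\tau c(\ga)d_1+\tau^2c(\ga)d_2\in\CO\qquad(\ga\in\G').$$
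Pick $i$ with $d_i\neq0$. Take a $\QQ$-linear map $\RR\to\QQ$ that sends $\tau^i$ to $1$ and the other two of $1,\tau,\tau^2$ to $0$. It induces a $\G$-equivariant map $E=D\otimes\RR\to D$. If $v'$ is the image of $v$, we get $\ga v'-v'+c(\ga)d_i=0$ on $\G'$. So $v'd_i^{-1}$ has a finite orbit under the action $w\mapsto\ga w+c(\ga)$ of $\G$ on $E$. The barycenter of this orbit is fixed, and then $c$ is a coboundary. This is a contradiction.
\end{proof}

\subsection{The action is minimal}
We use Hedlund's theorem \cite{Hedlund}: if $\G'$ is a cocompact lattice in $\SL$ and $w\in\RR^2\setminus\{0\}$, then $\pm\G'w$ is dense in $\RR^2$. The use of torsion points below goes back to Furstenberg \cite{Furstenberg}.

\begin{proposition}\label{prop-min}
The affine action on $K$ is minimal.
\end{proposition}

\begin{proof}
Take a minimal subset of $K$, and let $S$ be the identity component of the group of translations that preserve it. This is an invariant subtorus. Assume that $S\ne K$. By Lemma \ref{lem-nofinite}, the image $W$ of our set in $K/S$ is an infinite minimal set. We get a contradiction by finding a nonzero subtorus of $K/S$ whose translations preserve $W$.

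The universal cover of $K/S$ is an $M_2(\RR)$-module, so we view it as a space of matrices with two rows. Choose $u_n\ne u'_n$ in $W$ whose difference is represented by a matrix $v_n\to0$. The orbit of $v_n$ is unbounded, and each generator changes norms by a bounded factor. So there are $\ga_n\in\G$ with $1\le|\ga_nv_n|\le C$. Along a subsequence,
$$\ga_n*u_n\to u,\qquad\ga_n*u_n'\to u',\qquad\ga_nv_n\to v\neq0 .$$
The $2\times2$ minors are $\G$-invariant, so $v$ has rank one. Let $S'$ be the closure of the image of the plane $M_2(\RR)v$ in $K/S$. It is a nonzero invariant subtorus.

Fix $N\geq1$, and let $\G_N$ be the kernel of the linear action on the $N$-torsion points of $K/S$. It is normal and has finite index. So $W$ is a finite disjoint union of $\G_N$-minimal sets, which $\G$ permutes. For large $n$, the points $u_n$ and $u'_n$ lie in the same one. Hence so do $u$ and $u'$. Call this set $W_N$.

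The set $W_N-W_N$ is closed, symmetric and invariant under the linear action of $\G_N$. It contains the image of $v$, so it contains $S'$ by Hedlund's theorem. If $s\in S'$ and $Ns=0$, then $W_N+s$ is $\G_N$-minimal and meets $W_N$. Thus it equals $W_N$, and $u+s\in W$.

As $N$ is arbitrary, $u+S'\subset W$. The points $w$ with $w+S'\subset W$ form a closed invariant set, which is therefore all of $W$.
\end{proof}

\subsection{The action is uniquely ergodic}
We use the following case of Ratner's theorem \cite{Ratner}: every ergodic measure for the \emph{linear} action of $\G$ on $K$ is the uniform measure on a finite union of cosets of an invariant subtorus. Indeed, its suspension is an ergodic $\SL$-invariant measure on $(\SL\ltimes V)/(\G\ltimes L)$. It is thus the homogeneous measure on a closed orbit of $\SL\ltimes V_0$, for some invariant subspace $V_0$.

\begin{proposition}\label{prop-ue}
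The only invariant measure for the affine action is $m$. It is mixing and essentially free.
\end{proposition}

\begin{proof}
Let $\nu$ be invariant. Let $\nu'$ be the law of $u-u'$, where $u,u'$ are independent with law $\nu$. It is invariant under the linear action.

Each ergodic component of $\nu'$ other than $m$ projects to a finite orbit in some $K/S$ with $S\ne K$. Such an orbit consists of torsion points, since $a^n-1$ is an invertible matrix for $n\ge1$. There are countably many subtori and countably many torsion points. So if $\nu'\ne m$, the image of $\nu'$ in one of these quotients has an atom. Then the image of $\nu$ has an atom too. Its atoms of maximal mass form a finite invariant set, which contradicts Lemma \ref{lem-nofinite}. Hence $\nu'=m$. Since $|\widehat\nu|^2=\widehat{\nu'}$, we get $\nu=m$.

No $\ga\neq1$ has eigenvalue $1$. So it has finitely many fixed points in $K$, which gives essential freeness. Also, at most one $\ga$ sends a given nontrivial character to a multiple of another given character, which gives mixing.
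\end{proof}

\section{Colors and proof of Theorem \ref{thA}}\label{sec-A}

\subsection{The colors}
Let $\kappa\ge1$ bound the operator norm of $p^{-1}q$ over all directed edges $(p,q)$. Fix $\eps>0$ such that every nonzero vector of $L$ has norm greater than $6\kappa^2\eps$.

The map $F(u)=a^{-1}*u$ is conjugate by a translation to a hyperbolic automorphism of $K$. It has a Markov partition $(R_i)_{i\in\CA}$ into sets of diameter less than $\eps$ \cite[Ch.~3 and 4]{RBowen}. We use the following properties.
\begin{enumerate}
\item[(M1)] The $R_i$ are closed, they cover $K$, their interiors are disjoint, and the union $\partial$ of their boundaries is $m$-null.
\item[(M2)] Write $i\to j$ if $F(\operatorname{int}R_i)$ meets $\operatorname{int}R_j$. If $i_n\to i_{n+1}$ for all $n\in\ZZ$, then some $u$ satisfies $F^nu\in R_{i_n}$ for all $n$.
\end{enumerate}
Choose $o_i\in V$ that projects into $R_i$. For $x\in\CA^\G$ set
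$$y_x(p)=p*o_{x_p}\in V .$$
An edge $(p,q)$ is \emph{short} for $x$ if some $v\equiv y_x(q)-y_x(p)\pmod L$ satisfies $|p^{-1}v|\le2\kappa\eps$ and $|q^{-1}v|\le2\kappa\eps$. This vector is then unique, and we call it $\al_x(p,q)$. On the other edges we set $\al_x=0$. The field $\al_x$ is uniformly bounded and equivariant in $x$. Its value on an edge depends only on the two colors there.

\begin{definition}
A triangle is \emph{legal} for $x$ if its three edges are short and, when it has an $a$-edge $\{p,pa\}$, we have $x_p\to x_{pa}$. We denote by $X_0$ the set of configurations for which all triangles are legal.
\end{definition}

The field $\al_x$ is closed on every legal triangle $(p,q,r)$. Indeed, its sum around the triangle lies in $L$ and has norm at most $6\kappa^2\eps$ in the frame of $p$.

\subsection{Codes of true orbits}
We say that $x$ \emph{codes} $u\in K$ if $p^{-1}*u\in R_{x_p}$ for all $p$. In that case there is a unique function $f_x:\G\to V$ with
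\begin{equation}\label{eq-f}
f_x(p)\equiv y_x(p)-u\pmod L,\qquad|p^{-1}f_x(p)|\le\eps .
\end{equation}
Then all edges are short and $\al_x=df_x$. By \eqref{eq-const}, $x$ determines $f_x$, and hence $u$.

Let $Y$ be the set of $x\in X_0$ that code some point $\pi(x)$. The coding relation is closed, so $Y$ is compact and $\pi$ is continuous. Moreover $f_x(p)$ is continuous in $x$, and both $\pi$ and $x\mapsto f_x$ are equivariant.

\begin{lemma}\label{lem-shadow}
If $x\in X_0$ and $\al_x$ is trivial, then $x\in Y$.
\end{lemma}

\begin{proof}
Write $\al_x=df$ with $f$ bounded. Modulo $L$, the function $y_x-f$ is a constant $u$. Fix $p$. By (M2), there is $u'\in K$ with $q^{-1}*u'\in R_{x_q}$ for all $q\in p\langle a\rangle$. Formula \eqref{eq-f}, applied to $u'$, gives a bounded function $f'$ on this coset with the same increments as $f$. By \eqref{eq-const}, $f'=f$ there. So $u'=u$, and $p^{-1}*u\in R_{x_p}$.
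\end{proof}

Let $\iota(u)_p$ be the first index $i$, for a fixed order on $\CA$, such that $p^{-1}*u\in R_i$. The map $\iota:K\to\CA^\G$ is equivariant. By (M1), the orbit of $m$-almost every $u$ avoids $\partial$. At such a point $\iota$ is continuous, $\iota(u)\in Y$, and $\iota(u)$ is the only configuration that codes $u$. We set
$$\mu=\iota_*m .$$

\begin{lemma}\label{lem-minsupp}
Let $W$ be a minimal compact metric $\G$-space with an invariant measure $\nu$. Let $\sigma$ be an equivariant Borel map from $W$ to a full shift, continuous at $\nu$-almost every point. Then $\supp\sigma_*\nu$ is minimal.
\end{lemma}

\begin{proof}
Let $U$ be a cylinder of positive measure. Then $\sigma^{-1}U$ contains a point of continuity, and hence a nonempty open set. Finitely many translates of that open set cover $W$. So finitely many translates of $U$ cover $\overline{\sigma(W)}$, which contains the support. Every orbit in the support thus meets $U$.
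\end{proof}

\begin{proposition}\label{prop-qc}
The measure $\mu$ is the only invariant measure on $Y$. It is a mixing quasi-crystal.
\end{proposition}

\begin{proof}
An invariant measure on $Y$ projects to $m$, by Proposition \ref{prop-ue}. So $x=\iota(\pi(x))$ almost surely, and the measure is $\mu$. The map $\pi$ is an isomorphism of measure preserving actions, so $\mu$ is mixing and essentially free. Its support lies in $Y$ and maps onto $K$. It is minimal by Proposition \ref{prop-min} and Lemma \ref{lem-minsupp}.

It remains to bound the entropy. Fix $r>0$, and cut $K$ into $O((\kappa^n/r)^8)$ connected cells of diameter at most $r\kappa^{-n}$. For $p\in B_n$, the cell of $u$ determines $\iota(u)_p$ unless its image by $p^{-1}$ meets $\partial$. In that case $p^{-1}*u$ lies in the closed $r$-neighborhood $\partial_r$ of $\partial$. So the entropy on $B_n$ is at most
$$O\big(n+\log(1/r)\big)+|B_n|\,m(\partial_r)\log|\CA| .$$
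We divide by $|B_n|$, let $n\to\infty$, and then let $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
Fix $M>\sup_{x,\Delta}|\delta\psi_{\al_x}(\Delta)|$. Define
$$e_x(\Delta)=\begin{cases}\Ar_{\al_x}(\Delta)&\text{if $\Delta$ is legal for $x$,}\\ M&\text{otherwise,}\end{cases}
\qquad\phi(x)=\sum_{j=1}^{4g-2}e_x(\Delta_j).$$
Each term depends on three colors. By Proposition \ref{prop-area}, $e_x-\delta\psi_{\al_x}$ is nonnegative, and it is positive on illegal triangles. By \eqref{eq-stokes}, every invariant measure $\nu$ on $\CA^\G$ satisfies
$$\int\phi\,d\nu=\int\sum_j\big(e_x-\delta\psi_{\al_x}\big)(\Delta_j)\,d\nu(x)\ge0 .$$
For $\nu=\mu$ we have $\al_x=df_x$, so $\int\phi\,d\mu=Q(df_x)=0$ by Corollary \ref{cor-Q}.

Conversely, assume that $\int\phi\,d\nu=0$. By invariance, almost surely every triangle is legal and gives equality in Proposition \ref{prop-area}. So $\al_x$ is trivial, and $\nu(Y)=1$ by Lemma \ref{lem-shadow}. Proposition \ref{prop-qc} gives $\nu=\mu$ and finishes the proof.\qed

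\section{Charges and proof of Theorem \ref{thB}}\label{sec-B}

Finitely many matching rules can check that an integer charge is carried away by a bounded current. We define three charges whose conservation forces the mean area to vanish. This is where we use $\tau^3=2$.

\subsection{Three integer charges}
For $x\in X_0$, write $\al_x=(\al_1,\al_2)$ and set
$$n_0=dc,\qquad(n_1,n_2)=dy_x-\al_x .$$
These are closed, uniformly bounded fields with values in $\CO$. The field $n_0$ is invariant, and $n_1,n_2$ are equivariant in $x$. With $(k_1,k_2)(p)=p\,o_{x_p}$, which is uniformly bounded, we have
\begin{equation}\label{eq-n}
n_i=\tau^in_0-\al_i+dk_i\qquad(i=1,2).
\end{equation}
For closed fields set $\langle\al,\beta\rangle=\Ar_{\al+\beta}-\Ar_\al-\Ar_\beta$. This is symmetric and bilinear, and $\langle\al,\al\rangle=2\Ar_\al$. The \emph{charges} are the following functions on triangles:
\begin{align*}
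\zeta_1&=\langle n_1,n_1\rangle-\langle n_0,n_2\rangle,\\
\zeta_2&=\langle n_1,n_2\rangle-2\langle n_0,n_0\rangle,\\
\zeta_3&=\langle n_2,n_2\rangle-2\langle n_0,n_1\rangle .
\end{align*}
By \eqref{eq-integral}, $\zeta_x(\Delta)=(\zeta_1,\zeta_2,\zeta_3)(\Delta)$ lies in $\ZZ^3$. It depends only on the three colors of $\Delta$ and on the orbit of $\Delta$.

\begin{lemma}\label{lem-neutral}
If an invariant measure $\nu$ on $X_0$ satisfies $\int\sum_j\zeta_x(\Delta_j)\,d\nu=0$, then $\nu=\mu$.
\end{lemma}

\begin{proof}
Expanding both sides and using $\tau^3=2$, we find
$$\tau^2\zeta_1-\tau\zeta_2+\zeta_3=\Ar_{\tau n_1-\tau^2n_0}+\Ar_{n_2-\tau^2n_0}+\Ar_{n_2-\tau n_1}.$$
We take means and use \eqref{eq-n} and Corollary \ref{cor-Q}. This gives
$$0=\tau^2Q(\al_1)+Q(\al_2)+Q(\al_2-\tau\al_1).$$
The three terms are nonnegative, so they vanish. Then $\int\phi\,d\nu=Q(\al_1)+Q(\al_2)=0$, and $\nu=\mu$ by Theorem \ref{thA}.
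\end{proof}

\begin{lemma}\label{lem-beta}
For $x\in Y$ there is an $\RR^3$-valued flow $\beta_x$ with $\delta\beta_x=\zeta_x$. It is equivariant and continuous in $x$, and its coordinates are bounded by a constant $C_1$.
\end{lemma}

\begin{proof}
On $Y$ we have $\al_x=df_x$. So \eqref{eq-n} reads $n_i=\tau^in_0+dh_i$, where $h_i$ is uniformly bounded, equivariant and continuous in $x$. The three charges vanish when each $n_i$ is replaced by $\tau^in_0$. Each charge is a linear combination of areas of the fields $n_i$ and $n_i+n_j$. We apply \eqref{eq-var} to each of these areas.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
Let $X$ be the set of pairs $(x,I)$, where $x\in X_0$ and $I$ is a $\ZZ^3$-valued flow with coordinates bounded by $C_1+1$, such that
$$\delta I=\zeta_x .$$
We record at each site the values of $I$ on the edges leaving it. This makes $X$ a subshift of finite type. By \eqref{eq-stokes}, the mean charge vanishes for every invariant measure on $X$. Lemma \ref{lem-neutral} then gives statement (2).

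To prove (1), we round $\beta_x$ to an integer flow. Since $\delta\beta_x$ takes integer values, there is a function $\Theta:\G\to\RR^3/\ZZ^3$ with $d\Theta\equiv-\beta_x$. It is unique up to a constant. The pairs $(x,\Theta)$ with $x\in\supp\mu$ form a compact $\G$-space. The torus $\RR^3/\ZZ^3$ acts on it by adding constants, and this commutes with $\G$.

Let $W$ be a minimal subset. It maps onto $\supp\mu$. Let $H$ be the compact group of those $t$ with $W+t=W$. By minimality, $W+t$ meets $W$ only if $t\in H$. So each fiber of $W$ is a single $H$-orbit. Putting the Haar measure of $H$ on the fibers, we lift $\mu$ to an invariant measure $\nu$ on $W$. The law of each coordinate of $\Theta(1)$ has at most countably many atoms. After translating $W$ by a constant, we may assume that $0$ is not one of them.

Let $\{\Theta\}$ be the lift of $\Theta$ to $[0,1)^3$, and set
$$\sigma(x,\Theta)=\big(x,\ \beta_x+d\{\Theta\}\big).$$
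This is an equivariant map from $W$ to $X$, continuous $\nu$-almost everywhere. By Lemma \ref{lem-minsupp}, the invariant measure $\sigma_*\nu$ has minimal support.

Finally, every invariant measure on $X$ is essentially free, because its factor $\mu$ is. In particular there is no finite orbit.\qed

\section{Some more results}\label{sec-more}

\subsection{Proof of Theorem \ref{th-pack}}
We encode the colors in the shapes of the bodies, and the energy in their areas.

\subsubsection{The pieces}
A \emph{type} is a coloring of the corners of $P$ for which all the $\Delta_j$ are legal. It has an energy $\phi$. A \emph{label} is a side of $P$ together with colors for its two ends. The side pairings $\ga_s\in\G$ match the labels in pairs. We give the labels distinct angles in an interval $[\theta_0,2\theta_0)$, with $\theta_0$ small.

For each type we make a polygonal \emph{piece} out of $P$. On each side we add a small triangular spike, whose tip has the angle of the label. Elsewhere on that side we cut the dent that receives the spike of the matching label. All spikes have the same area, so all pieces have the area $|P|$. All angles of a piece, other than the tips, exceed $2\theta_0$.

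Suppose that a packing by pieces covers a neighborhood of some piece. The bottom of each dent must then be filled by a single tip with the same angle. So along each side there is a piece with matching colors, placed exactly by the side pairing. In particular, the space of tilings by pieces is the suspension $(G\times X_0)/\G$. Its $G$-invariant measures correspond to the $\G$-invariant measures on $X_0$.

\subsubsection{Packings with gaps}
For an invariant random packing by pieces, let $\rho$ be the probability that the origin is not covered. Let $\mathcal E$ be the mean energy per unit area.

\begin{lemma}\label{lem-gap}
There is a constant $C_2$, independent of the random packing, such that $\mathcal E\ge-C_2\rho$.
\end{lemma}

\begin{proof}
Choose small neighborhoods $U_s\subset G$ of the side pairings, with $U_{s'}=U_s^{-1}$ for paired sides $s,s'$. Two pieces placed by $h,h'\in G$ are \emph{linked} along $s$ if $h^{-1}h'\in U_s$ and their labels match. Pieces with nearly equal placements overlap. So each side has at most one link, and a chain of $4g$ links around a corner returns to the initial piece. We call such a cycle of corners a \emph{vertex}. It has a well defined color. A piece is \emph{good} if each of its corners belongs to a vertex.

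There is $\rho_0>0$ such that a piece with an unlinked side has uncovered area at least $\rho_0$ within distance $1$. Otherwise, a limit of counterexamples would cover a neighborhood of the piece. Its neighbors would be exactly placed in the limit, and hence linked shortly before the limit. It follows that the mean number per unit area of pieces with an unlinked side is $O(\rho)$. A piece that is not good is within $4g$ links of such a piece. So the same bound holds for the pieces that are not good.

We now repeat the construction in Proposition \ref{prop-area}, with vertices in the role of sites. The vector $\widehat k(p)=p^{-1}k(p)$ of \eqref{eq-k} is given by the recursion
$$\widehat k(p)=\Pi\big(p^{-1}\al(p,pa)\big)+\lambda^{-1}\widehat k(pa),$$
whose first term depends only on the two colors of the $a$-edge leaving $p$. We use this recursion at every vertex, with the convention $\widehat k(pa)=0$ if the other end of that edge is not a vertex. This defines a uniformly bounded vector at each vertex.

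Identify a good piece with $P$. Then $\al$ and $k$ are defined on it, and \eqref{eq-parallel} holds on its two $a$-edges. Nothing more was used to define $\psi$ on a triangle and to prove Proposition \ref{prop-area}(1). Summing over the $\Delta_j$, we see that the energy of the piece is at least the sum of $\psi$ over its sides. These terms are uniformly bounded. By equivariance of the formulas, two linked good pieces assign opposite values to their common side.

By the mass transport principle \cite{BS}, these opposite values cancel in the mean. Every remaining term is bounded, and is attached to a piece that is not good or is linked to one that is not good. Their total is $O(\rho)$ per unit area.
\end{proof}

\subsubsection{The bodies}
Fix $C_3>\max|\phi|$ and a small $t>0$. From the interior of each piece we remove an open disk of area $t(\phi+C_3)$. The results are our bodies. No body fits in a hole, so packings by bodies correspond to packings by pieces. There are $(1-\rho)/|P|$ pieces per unit area. By Lemma \ref{lem-gap}, the density satisfies
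$$1-\rho-t\mathcal E-\frac{tC_3(1-\rho)}{|P|}\ \le\ 1-\frac{tC_3}{|P|}-\rho\Big(1-tC_2-\frac{tC_3}{|P|}\Big).$$
We choose $t$ so that the last bracket is positive. The suspension of $\mu$ has $\rho=\mathcal E=0$, so the maximal density is $1-tC_3/|P|$.

Any measure that reaches this value has $\rho=0$, and then $\mathcal E=0$. It is carried by tilings by pieces, and it is the suspension of $\mu$ by Theorem \ref{thA}. Minimality of the support and essential freeness pass to the suspension.\qed

\subsection{Proof of Theorem \ref{th-trees}}
Here $a,b$ generate $\FFF$, and $(T_sx)_w=x_{sw}$ for $s=a,b$. Let the potential depend on the sites of length at most $n$, with $n\ge1$. For a pattern $U$ on these sites, let $rU$ be its restriction to the sites of length less than $n$.

Consider the probability vectors on patterns for which $rU$, $T_aU$ and $T_bU$ have the same law. They form a rational polytope, which contains the marginal of every invariant measure. The energy is linear, so it reaches its minimum over the polytope at a rational point. Take a finite family of patterns $(U_i)$ with exactly these frequencies. There are permutations $\sigma_a,\sigma_b$ of the indices such that $rU_{\sigma_si}=T_sU_i$.

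Let $x^i$ be the trees defined by $T_sx^i=x^{\sigma_si}$, the root of $x^i$ being the root of $U_i$. By induction on the generation, $x^i$ starts with $U_i$. The average of the Dirac masses at the $x^i$ is invariant and has minimal energy.\qed

\end{document}
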